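\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{A sharp action inequality and orbital stability of smooth solitary waves for the modified Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Deng, Li and Liu that the smooth zero-background solitary waves of the modified Camassa--Holm equation are orbitally stable in $H^1(\R)\cap W^{1,4}(\R)$ at every speed $\gamma<c<2\gamma$. A pointwise algebraic identity shows that each wave minimizes its action among all functions of the same amplitude. The resulting inequality traps the amplitude of a perturbed solution and prevents it from descending from its crest appreciably faster than the wave. Since the wave has positive momentum density, this one-sided information implies stability. The proof needs no linearized operator, modulation, or weak compactness.
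\end{abstract}

\section{Introduction}\label{sec:intro}

Orbital stability of a smooth solitary wave is usually proved either from the spectrum of the Hessian of a conserved action, as in Grillakis, Shatah and Strauss \cite{GSS}, or from compactness of minimizing sequences, as in Cazenave and Lions \cite{CL}. For peaked waves, Constantin and Strauss \cite{CS} found a more elementary route, through an inequality between the conserved quantities and the maximum of the solution. We show that this route is open for the smooth waves of the modified Camassa--Holm (mCH) equation, where both of the usual methods are delicate.

We consider real solutions of
\begin{equation}\label{eq:mch}
m_t+\bigl((u^2-u_x^2)m\bigr)_x+\gamma u_x=0,\qquad m=u-u_{xx},\qquad\gamma>0,
\end{equation}
and measure perturbations in
\[
X=H^1(\R)\cap W^{1,4}(\R),\qquad\norm{u}_X=\norm{u}_{H^1}+\norm{u}_{W^{1,4}}.
\]
This is the space on which the conserved functionals
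\[
E(u)=\frac12\int_\R(u^2+u_x^2)\,dx,\qquad
H(u)=\frac14\int_\R\Bigl(\frac13u_x^4-2u^2u_x^2-u^4-2\gamma u^2\Bigr)dx
\]
are naturally defined. For each speed $k\in(\gamma,2\gamma)$ there is a positive smooth solitary wave $\phi_k(x-kt)$. Its amplitude, and the action of which it is a critical point, are
\[
M_k:=\sqrt{2(k-\gamma)},\qquad Q_k:=H+kE.
\]
We reserve the letter $c$ for the speed of the wave being perturbed.

Stability of $\phi_c$ in $X$ was first obtained by constrained minimization, for part of the range of speeds, by Li and Liu \cite{LL}. Zhang and Zhu \cite{ZZ} enlarged that part to $\gamma<c<\hat c\simeq1.27\gamma$. Li, Liu and Zhu \cite{LLZ} treated all speeds, for perturbations that are small in $H^3$. The full range in $X$ is due to Deng, Li and Liu \cite{DLL}. They determine the spectrum of $Q_c''(\phi_c)$ and prove constrained and penalized coercivity. They then pass to nonlinear coercivity by means of a defect measure and a far-field estimate, and conclude by modulation. The defect measure enters because the term $u_x^4$ is not controlled by a quadratic expansion in $H^1$.

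We do not expand the action about the wave. Given $u$, we use the speed
\begin{equation}\label{eq:speed}
k(u):=\gamma+\tfrac12\norm{u}_\infty^2,
\end{equation}
for which $M_{k(u)}=\norm{u}_\infty$. The proof has three steps.

\emph{Step 1}. For $k=k(u)\in(\gamma,2\gamma)$, the density of $Q_k(u)$ is convex in $u_x$. The profile solves a first-order equation $|\phi_{k,x}|=g_k(\phi_k)$. Comparing the density with its tangent line at the slope $g_k(u)$ gives
\[
Q_k(u)\geq Q_k(\phi_k)+\frac{2\gamma-k}{2}\norm{r}_2^2+\frac1{12}\norm{r}_4^4,\qquad r=|u_x|-g_k(u).
\]
The quartic term has the favorable sign here. The condition $k<2\gamma$ is exactly the condition for the wave to be smooth.

\emph{Step 2}. If $r$ is small and $k$ is near $c$, then $u$, centered at its crest, lies almost above $\phi_c$. Because $\phi_c-\phi_{c,xx}>0$ and $E(u)$ is near $E(\phi_c)$, it follows that $u$ is near $\phi_c$.

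\emph{Step 3}. One has $Q_k(\phi_k)>Q_k(\phi_c)$ for $k\neq c$. By Step 1 and the conservation laws, this keeps $k(u(t))$ near $c$.

In this way we recover the main result of \cite{DLL} in full.

\begin{theorem}\label{thm:main}
Fix $\gamma>0$ and $c\in(\gamma,2\gamma)$. For each $\varepsilon>0$ there is $\delta>0$ with the following property. Let $u_0\in H^s(\R)$, $s>\frac52$, satisfy $\norm{u_0-\phi_c}_X<\delta$, and let $u$ be the strong solution of \eqref{eq:mch} with datum $u_0$ and maximal existence time $T\in(0,\infty]$. Then
\begin{equation}\label{eq:stability}
\sup_{0\leq t<T}\,\inf_{y\in\R}\norm{u(t)-\phi_c(\cdot-y)}_X<\varepsilon.
\end{equation}
The statement remains true with $-\phi_c$ in place of $\phi_c$.
\end{theorem}

Several ideas in the proof come from earlier work. Choosing the multiplier from the maximum of $u$, and computing the $H^1$ distance by pairing with the momentum density of the wave, are both due to Constantin and Strauss \cite{CS}. Their method was adapted to the peakons of \eqref{eq:mch} with $\gamma=0$ by Qu, Liu and Liu \cite{QLL}. The tangent-line identity is an instance of the Weierstrass excess formula, and bounding an energy below by a total variation is the familiar device of Bogomol'nyi and of Modica and Mortola.

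The closest work in method is that of Palacios \cite{P} on Camassa--Holm cuspons. It contains an identity with the same structure as \eqref{eq:key} below, obtained by completing a square, and it identifies weak limits through the first-order profile equation. At a smooth crest that equation no longer determines the profile, since a plateau of any length can be inserted. The one-sided comparison of Step 2 deals with this point and also removes the need for weak limits. Our argument does not reproduce the spectral description or the quadratic coercivity estimate of \cite{DLL}, which are of independent interest.

Section~\ref{sec:prelim} recalls the two facts that we take from the literature, namely local well-posedness and existence of the waves, and computes $E$ and $H$ on the waves. Section~\ref{sec:action} carries out Steps 1 and 2. Section~\ref{sec:stability} carries out Step 3 and proves the theorem.

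\section{Conservation laws and solitary-wave identities}\label{sec:prelim}

We use the local theory of Fu, Gui, Liu and Qu \cite{FGLQ} in the following form.

\begin{proposition}\label{prop:wp}
For $u_0\in H^s(\R)$ with $s>\frac52$, equation \eqref{eq:mch} has a unique maximal solution
$u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$ with $u(0)=u_0$.
\end{proposition}

In particular $u\in C^1([0,T);X)$, and $E$ and $H$ are conserved. Indeed, \eqref{eq:mch} reads $u_t=JH'(u)$, where $H'(u)=-(u^2-u_x^2)m-\gamma u\in L^2$ and $J=\partial_x(1-\partial_x^2)^{-1}$ is bounded and skew-adjoint on $L^2$. Hence $\frac{d}{dt}H(u)=0$, and
\[
\frac{d}{dt}E(u)=-\int_\R u_xH'(u)\,dx=\int_\R\Bigl(\frac14(u^2-u_x^2)^2+\frac\gamma2u^2\Bigr)_x dx=0.
\]

Let $\gamma<k<2\gamma$. The profile equation
\begin{equation}\label{eq:profile}
(k-\phi^2+\phi_x^2)(\phi-\phi_{xx})=\gamma\phi
\end{equation}
has a positive smooth solution $\phi=\phi_k$ vanishing at infinity, unique up to translation. With its crest at the origin, it is even and strictly decreasing on $(0,\infty)$, and it and its derivatives decay exponentially \cite{LL,M}.

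By \eqref{eq:profile}, the function $A=k-\phi^2+\phi_x^2$ has no zero. It tends to $k$ at infinity, so $A>0$ and
\begin{equation}\label{eq:positive}
\phi-\phi_{xx}>0.
\end{equation}
Moreover $AA_x=-2\phi_xA(\phi-\phi_{xx})=-2\gamma\phi\phi_x$, and therefore
\begin{equation}\label{eq:first}
A^2=k^2-2\gamma\phi^2,\qquad\text{that is,}\qquad
\phi_x^4+2(k-\phi^2)\phi_x^2=\phi^2(M_k^2-\phi^2).
\end{equation}
Taking $x=0$ gives $\phi(0)=M_k$. For $|z|\leq M_k$ we have
\begin{equation}\label{eq:convex}
k-z^2\geq2\gamma-k>0,
\end{equation}
so the equation
\begin{equation}\label{eq:g}
g^4+2(k-z^2)g^2=z^2(M_k^2-z^2)
\end{equation}
has exactly one root $g\geq0$, namely
\[
g_k(z)=\Bigl(z^2-k+\sqrt{k^2-2\gamma z^2}\Bigr)^{1/2}.
\]
This function is continuous in $(k,z)$, even in $z$, positive for $0<|z|<M_k$, and satisfies $g_k(z)\leq|z|$. By \eqref{eq:first} and separation of variables,
\begin{equation}\label{eq:quadrature}
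|\phi_{k,x}|=g_k(\phi_k),\qquad |x|=\int_{\phi_k(x)}^{M_k}\frac{dz}{g_k(z)}.
\end{equation}
The action can be written as $Q_k(u)=\int_\R\ell_k(u,|u_x|)\,dx$, where
\begin{equation}\label{eq:density}
\ell_k(z,p)=\frac1{12}p^4+\frac12(k-z^2)p^2+\frac14z^2(M_k^2-z^2).
\end{equation}
The next lemma is an integrated form of the usual slope condition.

\begin{lemma}\label{lem:gap}
For distinct $c,k\in(\gamma,2\gamma)$,
\[
\Gamma_c(k):=Q_k(\phi_k)-Q_k(\phi_c)>0.
\]
\end{lemma}

\begin{proof}
Put $\phi=\phi_k$, $\tau=-\phi_x/\phi$ and $\sigma=1-\tau^2$. Then $A=k-\sigma\phi^2$, and \eqref{eq:first} becomes $\sigma^2\phi^2=2(k\sigma-\gamma)$. Hence $\gamma/k<\sigma\leq1$, and $\tau\to\pm\tau_k$ as $x\to\pm\infty$, where $\tau_k:=\sqrt{1-\gamma/k}$. Also
\begin{equation}\label{eq:sigma}
\phi^2-\phi_x^2=\sigma\phi^2=2k-\frac{2\gamma}{\sigma}.
\end{equation}
Differentiate the outer members of \eqref{eq:sigma} and cancel the factor $-2\tau$, which vanishes only at $x=0$. This gives $\phi(\phi-\phi_{xx})=2\gamma\tau_x/\sigma^2$, so
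\[
E(\phi_k)=\frac12\int_\R\phi(\phi-\phi_{xx})\,dx=2\gamma\int_0^{\tau_k}\frac{d\tau}{(1-\tau^2)^2}.
\]
Next, by \eqref{eq:first},
\[
\ell_k(\phi,|\phi_x|)=\frac13\phi_x^4+(k-\phi^2)\phi_x^2
=-\frac k2\,\tau\,(\phi^2)_x+\frac14\Bigl(\tau-\frac{\tau^3}3\Bigr)(\phi^4)_x.
\]
Integrating by parts and using \eqref{eq:sigma}, we find
\[
Q_k(\phi_k)=\frac14\int_\R\phi^2(2k-\sigma\phi^2)\,\tau_x\,dx=\gamma\int_\R\frac{k\sigma-\gamma}{\sigma^3}\,\tau_x\,dx.
\]
Subtracting $kE(\phi_k)$ leaves $H(\phi_k)=-2\gamma^2\int_0^{\tau_k}(1-\tau^2)^{-3}\,d\tau$. The formulas for $E$ and $H$ hold at both speeds $k$ and $c$, and $k-\gamma=k\tau_k^2$. Thus
\[
\Gamma_c(k)=2\gamma k\int_{\tau_c}^{\tau_k}\frac{\tau_k^2-\tau^2}{(1-\tau^2)^3}\,d\tau,
\]
which is positive whether $\tau_k>\tau_c$ or $\tau_k<\tau_c$.
\end{proof}

\section{The action inequality and strong convergence}\label{sec:action}

\subsection{Minimality of the action at fixed amplitude}

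In the following estimate, $u$ need not be close to a solitary wave and may change sign.

\begin{proposition}\label{prop:action}
Let $\gamma<k<2\gamma$, let $u\in X$ satisfy $\norm{u}_\infty=M_k$, and put $r=|u_x|-g_k(u)$. Then
\begin{equation}\label{eq:action}
Q_k(u)\geq Q_k(\phi_k)+\frac{2\gamma-k}2\norm{r}_2^2+\frac1{12}\norm{r}_4^4.
\end{equation}
\end{proposition}

\begin{proof}
For $|z|\leq M_k$, write $g=g_k(z)$ and $P(z)=\frac13g^3+(k-z^2)g\geq0$. Then
\begin{equation}\label{eq:identity}
\ell_k(z,p)=P(z)\,p+\frac12(k-z^2)(p-g)^2+\frac1{12}(p-g)^2(p^2+2pg+3g^2).
\end{equation}
To check this, note that $(p-g)^2(p^2+2pg+3g^2)=p^4-4g^3p+3g^4$. The terms linear in $p$ on the right of \eqref{eq:identity} therefore cancel. The terms free of $p$ add up to $\frac14g^4+\frac12(k-z^2)g^2$, which equals $\frac14z^2(M_k^2-z^2)$ by \eqref{eq:g}.

For $p\geq0$ we have $p^2+2pg+3g^2\geq(p-g)^2$. Take $z=u$ and $p=|u_x|$, integrate, and use \eqref{eq:convex}:
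\begin{equation}\label{eq:lower}
Q_k(u)\geq\int_\R P(u)|u_x|\,dx+\frac{2\gamma-k}2\norm{r}_2^2+\frac1{12}\norm{r}_4^4.
\end{equation}
The first term on the right is the total variation of $W(u)$, where $W(z)=\int_0^zP$ is odd. Since $u$ vanishes at $\pm\infty$ and $|u|$ attains the value $M_k$, this variation is at least $2W(M_k)$. For $u=\phi_k$, the variation equals $2W(M_k)$ and the last two terms of \eqref{eq:identity} vanish. Hence $2W(M_k)=Q_k(\phi_k)$, and \eqref{eq:action} follows from \eqref{eq:lower}.
\end{proof}

From now on, fix $c\in(\gamma,2\gamma)$ and define
\[
\Delta_c(u):=|H(u)-H(\phi_c)|+2\gamma\,|E(u)-E(\phi_c)|.
\]
This quantity is continuous on $X$ and conserved by the flow. Let $u\in X$ be such that the speed $k=k(u)$ of \eqref{eq:speed} lies in $(\gamma,2\gamma)$. Subtracting $Q_k(\phi_c)$ from \eqref{eq:action} yields
\begin{equation}\label{eq:key}
\Gamma_c(k)+\frac{2\gamma-k}2\norm{r}_2^2+\frac1{12}\norm{r}_4^4\leq Q_k(u)-Q_k(\phi_c)\leq\Delta_c(u).
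\end{equation}
All three terms on the left are nonnegative, by Lemma~\ref{lem:gap} and $\Gamma_c(c)=0$.

\subsection{One-sided comparison with the profile}

\begin{proposition}\label{prop:convergence}
Let $u_n\in X$ satisfy $u_n(0)=\norm{u_n}_\infty$, $k(u_n)\to c$ and $\Delta_c(u_n)\to0$. Then $u_n\to\phi_c$ in $X$.
\end{proposition}

\begin{proof}
Write $\phi=\phi_c$ and $k_n=k(u_n)$. We may assume $k_n\in(\gamma,2\gamma)$, so that $|u_n|\leq\sqrt{2\gamma}$. By \eqref{eq:key},
\begin{equation}\label{eq:rn}
r_n:=|u_{n,x}|-g_{k_n}(u_n)\longrightarrow0\quad\text{in }L^2\cap L^4.
\end{equation}

We first show that
\begin{equation}\label{eq:above}
\liminf_{n\to\infty}u_n(x)\geq\phi(x)\qquad\text{for every }x\in\R.
\end{equation}
If this fails at a point $x_0$, there is $a\in(0,\phi(x_0))$ such that $u_n(x_0)\leq a$ for infinitely many $n$. Let $I$ be the interval between $0$ and $x_0$, and let $\eta>0$. Since $u_n(0)=M_{k_n}$, the chain rule and the Cauchy--Schwarz inequality give, for all large such $n$,
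\[
\int_a^{M_{k_n}}\frac{dz}{g_{k_n}(z)+\eta}
\leq\int_I\frac{|u_{n,x}|}{g_{k_n}(u_n)+\eta}\,dx
\leq\int_I\Bigl(1+\frac{|r_n|}{\eta}\Bigr)dx
\leq|x_0|+\frac{|x_0|^{1/2}}{\eta}\norm{r_n}_2.
\]
Let $n\to\infty$, using bounded convergence, and then let $\eta\downarrow0$, using monotone convergence. Together with \eqref{eq:quadrature}, this gives
\[
\int_a^{M_c}\frac{dz}{g_c(z)}\leq|x_0|=\int_{\phi(x_0)}^{M_c}\frac{dz}{g_c(z)},
\]
which is impossible because $a<\phi(x_0)$. This proves \eqref{eq:above}.

Now put $v_n=u_n-\phi$. Expanding $E(\phi+v_n)$ and using \eqref{eq:positive}, we obtain
\begin{align*}
\frac12\norm{v_n}_{H^1}^2&=E(u_n)-E(\phi)+\int_\R(\phi-u_n)(\phi-\phi_{xx})\,dx\\
&\leq\frac{\Delta_c(u_n)}{2\gamma}+\int_\R(\phi-u_n)_+\,(\phi-\phi_{xx})\,dx.
\end{align*}
The functions $(\phi-u_n)_+$ are uniformly bounded and tend to zero pointwise by \eqref{eq:above}, and $\phi-\phi_{xx}\in L^1$. By dominated convergence, $v_n\to0$ in $H^1$, and hence also in $L^4$.

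Finally, $g_k(z)\leq|z|$ gives $|v_{n,x}|\leq B+|r_n|$ with $B=2\sqrt{2\gamma}$. At almost every point, either $|v_{n,x}|\leq2B$ or $|v_{n,x}|\leq2|r_n|$. Therefore, by \eqref{eq:rn},
\[
\norm{v_{n,x}}_4^4\leq4B^2\norm{v_{n,x}}_2^2+16\norm{r_n}_4^4\longrightarrow0.\qedhere
\]
\end{proof}

\section{Amplitude trapping and proof of orbital stability}\label{sec:stability}

For $w\in X$, write $d(w)=\inf_{y\in\R}\norm{w-\phi_c(\cdot-y)}_X$. Since $\norm{w}_\infty\leq\norm{w}_X$, the maps $w\mapsto k(w)$ and $w\mapsto\sup_\R w$ are continuous on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon<M_c$. There is $\rho>0$, with $[c-\rho,c+\rho]\subset(\gamma,2\gamma)$, such that for $w\in X$
\begin{equation}\label{eq:static}
|k(w)-c|<\rho\ \text{ and }\ \Delta_c(w)<\rho
\quad\Longrightarrow\quad\min\{d(w),d(-w)\}<\frac\varepsilon2.
\end{equation}
Otherwise, take counterexamples $w_n$ with $\rho=1/n$. Translations and changes of sign preserve both sides of \eqref{eq:static}, so we can arrange that $w_n(0)=\norm{w_n}_\infty$. This contradicts Proposition~\ref{prop:convergence}.

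By Lemma~\ref{lem:gap},
\[
\beta:=\min\{\rho,\ \Gamma_c(c-\rho),\ \Gamma_c(c+\rho)\}>0.
\]
Choose $\delta\in(0,M_c/2)$ so small that $\norm{u_0-\phi_c}_X<\delta$ implies $|k(u_0)-c|<\rho$ and $\Delta_c(u_0)<\beta$. By conservation, $\Delta_c(u(t))<\beta$ on $[0,T)$. By \eqref{eq:key}, the continuous function $t\mapsto k(u(t))$ cannot take either of the values $c\pm\rho$, so it stays in $(c-\rho,c+\rho)$. Hence \eqref{eq:static} shows that, at each time, $d(u(t))<\varepsilon/2$ or $d(-u(t))<\varepsilon/2$.

In the first case $\sup_\R u(t)>M_c/2$, and in the second case $\sup_\R u(t)<M_c/2$. This supremum is continuous in $t$ and exceeds $M_c/2$ at $t=0$. Thus the first case holds for all $t\in[0,T)$, which proves \eqref{eq:stability}. The assertion for $-\phi_c$ follows because $-u$ solves \eqref{eq:mch} whenever $u$ does.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} T. Cazenave and P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 85 (1982), 549--561.

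\bibitem{CS} A. Constantin and W. A. Strauss, Stability of peakons, \emph{Comm. Pure Appl. Math.} 53 (2000), 603--610.

\bibitem{DLL} X. Deng, J. Li and Z. Liu, Nonlinear coercivity and orbital stability of smooth solitary waves for the modified Camassa--Holm equation, arXiv preprint, October 2026.

\bibitem{FGLQ} Y. Fu, G. Gui, Y. Liu and C. Qu, On the Cauchy problem for the integrable modified Camassa--Holm equation with cubic nonlinearity, \emph{J. Differential Equations} 255 (2013), 1905--1938.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry, I, \emph{J. Funct. Anal.} 74 (1987), 160--197.

\bibitem{LL} J. Li and Y. Liu, Stability of solitary waves for the modified Camassa--Holm equation, \emph{Ann. PDE} 7 (2021), Paper No.~14.

\bibitem{LLZ} J. Li, Y. Liu and G. Zhu, Orbital stability of smooth solitons for the modified Camassa--Holm equation, \emph{Adv. Math.} 454 (2024), 109870.

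\bibitem{M} Y. Matsuno, Smooth and singular multisoliton solutions of a modified Camassa--Holm equation with cubic nonlinearity and linear dispersion, \emph{J. Phys. A} 47 (2014), 125203; arXiv:1310.4011.

\bibitem{P} J. M. Palacios, Orbital stability of Camassa--Holm cuspons, arXiv:2612.14583.

\bibitem{QLL} C. Qu, X. Liu and Y. Liu, Stability of peakons for an integrable modified Camassa--Holm equation with cubic nonlinearity, \emph{Comm. Math. Phys.} 322 (2013), 967--997.

\bibitem{ZZ} Zhang and Zhu, \emph{J. Differential Equations} (2025); result quoted from \cite{DLL}.

\end{thebibliography}
\end{document}
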